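\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}[example]{Definition}
\newtheorem{remark}[example]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{corollary}[example]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ph}{\varphi}
\newcommand{\tph}{\tilde{\varphi}}
\newcommand{\tps}{\tilde{\psi}}
\newcommand{\tg}{\tilde{\gamma}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\ep}{\varepsilon}

\title{Denominator vectors and $F$-matrices of generic cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

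\begin{document}

\begin{abstract}
We show that the denominator conjecture of Fomin and Zelevinsky holds for almost every skew-symmetrizable cluster algebra of any given rank: for every choice of initial seed, different cluster monomials have different denominator vectors, and the denominator vectors of each cluster form a $\bZ$-basis. We also show that, for almost every initial exchange matrix, each cluster is uniquely determined by its $F$-matrix, as conjectured by Gyoda and Yurikusa.
\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra \cite{FZ02} is generated by cluster variables, which are produced from an initial seed by mutations and are Laurent polynomials in every cluster. These polynomials are very large in general, and a basic question is how much of them is remembered by their degrees.

Two conjectures address this question. The \emph{denominator conjecture} (\cite[Conjecture 4.17]{FZ04}, \cite[Conjecture 7.6]{FZ07}) asserts that different cluster monomials have different denominator vectors with respect to any initial seed. The \emph{uniqueness conjecture} \cite[Conjecture 4.4]{GY} asserts that a cluster is determined by its $F$-matrix \cite{FuG}, which records the maximal degrees of its $F$-polynomials.

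The denominator conjecture was proved in rank two \cite{SZ}, for acyclic initial seeds \cite{CK,RuS}, in finite type \cite{FG2} and for some marked surfaces \cite{FG3}. For results on single cluster variables, see \cite{AD,FG1,LLS}. The uniqueness conjecture was proved for marked surfaces by means of intersection numbers of tagged arcs \cite{GY} (see also \cite{Y}), and in finite type and rank two \cite{G}. For the finer invariant given by the whole Newton polytope of an $F$-polynomial, see \cite{C}. These proofs of the two conjectures need finite mutation type or an acyclic initial seed. A typical exchange matrix of large rank has neither property, and we know of no mutation-infinite cluster algebra for which the denominator conjecture has been published with respect to all seeds.

The aim of this paper is to treat typical exchange matrices, in every rank. We prove the denominator conjecture with respect to all seeds under explicit inequalities on the entries of one exchange matrix (Theorem \ref{main}), and the uniqueness conjecture under weaker inequalities (Theorem \ref{init}). These inequalities hold with density one (Corollary \ref{density}). In place of a surface or an acyclic quiver, we use an order on the vertices which depends on the cluster monomial. It is obtained by running quicksort on the quiver, with the mutated vertices as pivots.

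The paper is organized as follows. We state our results in the rest of this section. In Section \ref{secsort}, we introduce the sorting of vertices and prove the key formula (Proposition \ref{key}). In Section \ref{secf}, we apply it to $f$-vectors and complete the proof of Theorem \ref{init}. Section \ref{secw} gives an estimate of the exchange matrices in all seeds, and Section \ref{secmain} proves Theorem \ref{main}. Section \ref{secex} contains examples.

\subsection{Our results}

Let $B=(b_{ij})$ be an $n\times n$ skew-symmetrizable integer matrix and $\cA(B)$ its cluster algebra. We call $V=\{1,\ldots,n\}$ the set of \emph{vertices}, write $i\to j$ if $b_{ij}>0$, and call $w_{ij}=\sqrt{|b_{ij}b_{ji}|}$ the \emph{weight} of $i$ and $j$. For a quiver, $w_{ij}$ is the number of arrows between $i$ and $j$.

\begin{definition}
$(1)$ We say that $B$ is \emph{ample} if $w_{ij}\ge2$ for all $i\neq j$, and $w_{ik}w_{kj}\ge 2w_{ij}$ whenever $i\to k\to j\to i$. Equivalently, all weights are at least $2$ and no mutation of $B$ decreases a weight.

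$(2)$ For $K\ge2$, we say that $B$ is \emph{$K$-ample} if $w_{ij}\ge K$ for all $i\ne j$, and $w_{ik}w_{kj}\ge Kw_{ij}$ for all distinct $i,j,k$.
\end{definition}

Neither condition restricts the directions of the arrows. The \emph{denominator vector}, or \emph{$d$-vector}, of a cluster monomial $u$ with respect to a cluster $(x_1,\ldots,x_n)$ is $(d_1,\ldots,d_n)$, where $-d_j$ is the least exponent of $x_j$ in the Laurent expansion of $u$. The following is our main result.

\begin{theorem}\label{main}
For each $n$, there is a constant $K(n)$ with the following property. Let $B$ be a $K(n)$-ample $n\times n$ matrix and $T$ an arbitrary seed of $\cA(B)$. Then different cluster monomials have different $d$-vectors with respect to $T$. Moreover, the $d$-vectors of the variables in any cluster form a basis of $\bZ^n$.
\end{theorem}

For the seed with exchange matrix $B$ itself, we obtain more from a weaker assumption. The \emph{$f$-vector} $(f_1,\ldots,f_n)$ of a cluster monomial consists of the maximal degrees of $y_1,\ldots,y_n$ in its $F$-polynomial. The \emph{$F$-matrix} of a cluster has the $f$-vectors of its variables as columns. We set $[a]_+=\max(a,0)$.

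\begin{theorem}\label{init}
Let $B$ be ample. The following hold with respect to the initial seed of $\cA(B)$.
\begin{itemize}
\item[(1)] Different cluster monomials have different $d$-vectors, and the $d$-vectors of the variables in any cluster form a basis of $\bZ^n$.
\item[(2)] Every cluster monomial satisfies $f_j=[d_j]_+$ for all $j$.
\item[(3)] Each cluster is uniquely determined by its $F$-matrix, and even by the row sums of this matrix.
\end{itemize}
\end{theorem}

Part (2) verifies \cite[Conjecture 7.17]{FZ07} for these matrices. The proof of (1) and (3) is an algorithm which recovers the mutation sequence (Example \ref{ex1}).

\begin{corollary}\label{density}
Fix $n$ and a skew-symmetrizer. Among the matrices $B$ with this skew-symmetrizer and with all $|b_{ij}|\le N$, a proportion $1-O(N^{-1/3})$ satisfies the uniqueness conjecture, and satisfies the denominator conjecture with respect to every seed of $\cA(B)$.
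\end{corollary}

\begin{proof}
Outside a proportion $O(N^{-1/3})$, we have $N^{2/3}\le|b_{ij}|\le N$ for all $i\neq j$. Such a matrix is $N^{1/3}$-ample, so Theorems \ref{main} and \ref{init} apply for large $N$.
\end{proof}

\begin{remark}
We prove the uniqueness conjecture only when the initial exchange matrix is ample, and not for the other seeds of $\cA(B)$. At those seeds, $f$-vectors and $d$-vectors can differ. The duality and initial-seed recursion for $d$-vectors studied in \cite{RS} can also fail under the assumption of Theorem \ref{main}, so that theorem does not follow from them. See Example \ref{ex2} for both points. We have not optimized $K(n)$.
\end{remark}

\begin{remark}
The persistent growth of large weights under mutation is well known from rank three \cite{BBH} and from Warkentin's forks \cite{W}; see also \cite{FN1}. Lemma \ref{expand} is a variant of these results. Signs of $c$-vectors along mutations of forks were studied in \cite{EJLN}. The triangular matrices in \eqref{psi} are related to the unipotent companions of \cite{FN2}, and quicksort on tournaments appears in \cite{ACN} in a different context.
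\end{remark}

\section{Sorting of vertices}\label{secsort}

\subsection{Cluster monomials and tropical points}

We index the seeds of $\cA(B)$ by the vertices $t$ of the $n$-regular tree, with $B$ placed at $t_0$. We write $\mu_kt$ for the neighbor of $t$ in direction $k$. Since $d$-vectors do not depend on coefficients \cite[Section 7]{FZ07}, we use trivial coefficients except in Section \ref{secf}.

Choose $s_1,\ldots,s_n>0$ with $s_ib_{ij}=-s_jb_{ji}$, and put $a_{ij}=\sqrt{s_i/s_j}\,b_{ij}$ at each seed. The real matrix $A_t=(a_{ij})$ is skew-symmetric and $|a_{ij}|=w_{ij}$. The mutation $\mu_k$ reverses the arrows at $k$, and adds $w_{ik}w_{kj}$ to $a_{ij}$ for each path $i\to k\to j$. The \emph{sides} of $k$ are the sets $\{i\mid i\to k\}$ and $\{j\mid k\to j\}$. We say that $k$ \emph{separates} two vertices if they lie on different sides of $k$.

For a cluster monomial $u$, let $P_t(u)$ be the Newton polytope of its Laurent expansion at $t$, with the $j$-th coordinate multiplied by $\sqrt{s_j}$. Let $\ph=(\sqrt{s_j}\,d_j)_j$ be its $d$-vector at $t$, rescaled in the same way.

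A \emph{tropical point} $v$ is a family of vectors $v^t\in\bR^n$ such that passing from $t$ to $\mu_kt$ changes only the $k$-th entry, according to
\begin{equation}\label{trop}
v_k+v'_k=\max\Bigl(\sum_{i\to k}w_{ik}v_i,\ \sum_{k\to j}w_{kj}v_j\Bigr).
\end{equation}
It is determined by one vector $v^t$, which can be arbitrary. For $u=\prod_jx_{j;t}^{m_j}$, put $v(u)=\sum_j\sqrt{s_j}\,m_jv^t_j$. Giving the variable $x_{j;t}$ the degree $\sqrt{s_j}\,v_j^t$ is consistent with the exchange relations, which are subtraction-free. Hence
\begin{equation}\label{supp}
v(u)=\max\{\langle v^t,e\rangle\mid e\in P_t(u)\}\quad\text{for every $t$.}
\end{equation}
In particular, $\ph_j=v(u)$ when $v^t=-e_j$, where $e_j$ is the $j$-th unit vector. This tropical point equals $e_j$ at $\mu_jt$, and $-e_j$ at $\mu_kt$ for $k\neq j$. Thus passing to $\mu_kt$ changes only the $k$-th entry of $\ph$.

Given $v$, we extend $A_t$ skew-symmetrically by a new vertex $\sigma$ with
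\[
a_{j\sigma}=\sum_iv^t_ia_{ij}.
\]
We have $k\to\sigma$ exactly when the first sum in \eqref{trop} is larger than the second. By \eqref{trop}, passing to $\mu_kt$ changes the sign of $a_{k\sigma}$, adds $w_{jk}[a_{k\sigma}]_+$ to $a_{j\sigma}$ for $j\to k$, and subtracts $w_{kj}[-a_{k\sigma}]_+$ from $a_{j\sigma}$ for $k\to j$. In other words, the extended matrices are also related by mutation.

The monomial $u=\prod_jx_{j;t}^{m_j}$ has the same expression at $\mu_kt$ if $m_k=0$. We call the subtree reached from $t$ through such edges the \emph{carrier} of $u$. We always consider $u$ together with $m$ and its carrier, and will show that both are determined by the $d$-vector. The \emph{path of $u$} from a seed is the sequence of labels on the shortest path from that seed to the carrier. We say that $u$ lies in the \emph{branch} $k$ if this sequence begins with $k$. The vertices occurring in the path are the \emph{pivots} of $u$, ordered in time by their first occurrences.

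\subsection{Expanding vertices}

We consider a real skew-symmetric matrix on $V$ or on $V\cup\{\sigma\}$ whose weights on $V$ are at least $2$. An oriented triangle $i\to l\to j\to i$ is \emph{ample at $l$} if $w_{il}w_{lj}\ge2w_{ij}$.

\begin{definition}
A vertex $k\in V$ is \emph{expanding} if the following conditions hold.
\begin{itemize}
\item Every other vertex is joined to $k$ by an arrow, and any two vertices on the same side of $k$ are joined.
\item Every oriented triangle through $k$ is ample at $k$.
\item Every oriented triangle contained in a side of $k$ is ample at each of its vertices in $V$.
\end{itemize}
\end{definition}

\begin{lemma}\label{expand}
Let $k$ be expanding, with sides $I=\{i\mid i\to k\}$ and $J=\{j\mid k\to j\}$. After $\mu_k$, we have $i\to j$ and $w'_{ij}\ge\max(w_{ij},\frac12w_{ik}w_{kj})$ for all $i\in I$ and $j\in J$. Moreover, every $l\in V\setminus\{k\}$ is then expanding.
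\end{lemma}

\begin{proof}
The first assertion follows from $a'_{ij}=w_{ik}w_{kj}-a_{ji}$ and $2a_{ji}\le w_{ik}w_{kj}$. In particular, any two vertices are joined after $\mu_k$.

An oriented triangle of the new matrix either lies in $I$ or $J$, or has the form $k\to i\to j\to k$ with $i\in I$ and $j\in J$. A triangle of the first kind is unchanged, so it is ample at its vertices in $V$. Consider one of the second kind. If $i\in V$, then $w_{ki}w'_{ij}\ge\frac12w_{ki}^2w_{kj}\ge2w_{kj}$, so it is ample at $i$, and similarly at $j$. It is not contained in a side of another vertex $l$, because $k\to l\to j$ for $l\in I$, and $i\to l\to k$ for $l\in J$.
\end{proof}

From now on, $B$ is ample, so all vertices are expanding at $t_0$. For $t\neq t_0$, let $r(t)$ be the label of the edge from $t$ to its \emph{parent}, that is, its neighbor closer to $t_0$. At $t_0$, statements about $r(t)$ are to be ignored. By Lemma \ref{expand}, weights do not decrease as we move away from $t_0$, and every vertex other than $r=r(t)$ is expanding at $t$. We also have
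\begin{equation}\label{return}
i\to r\to j\quad\Longrightarrow\quad j\to i\ \text{ and }\ w_{ij}\ge\tfrac12w_{ir}w_{rj}.
\end{equation}

\begin{lemma}\label{gap}
Let $t$ be any seed. If the path of $u$ from $t$ is empty, then $\ph\le0$. If $u$ lies in the branch $k$, then $\ph_k>0$ and $2\ph_k>w_{kj}\ph_j$ for all $j\neq k$. In particular, $\ph_k$ is the unique largest entry of $\ph$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $\ph'$ be the vector at $\mu_kt$. We first show that
\begin{equation}\label{width}
\ph_k+\ph'_k\ge w_{kj}[\ph_j]_+\qquad(j\neq k).
\end{equation}
By \eqref{supp}, the left hand side is the width of $P_t(u)$ in the $k$-th coordinate. Suppose that $d_j>0$. Since $u$ is also Laurent at $\mu_jt$, the coefficient of $x_j^{-d_j}$ in $u$ is divisible by the $d_j$-th power of the exchange binomial of $x_j$ (cf.\ \cite{BFZ}). So the exponents of $x_k$ in $u$ spread over an interval of length at least $|b_{kj}|d_j$. After rescaling, this is \eqref{width}.

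It now suffices to prove $\ph_k>[\ph'_k]_+$, which we do by induction on the length of the path. For length one, we have $\ph_k=-\ph'_k=\sqrt{s_k}\,m_k>0$. Otherwise, let $l$ be the second vertex of the path. By induction, $\ph_l>[\ph'_k]_+$. Then \eqref{width} gives $\ph_k\ge2\ph_l-\ph'_k>\ph_l$.
\end{proof}

Suppose that $u$ does not lie in the branch $r(t)$, so that its path leads away from $t_0$. The entry $\ph_j$ is constant along the path until $j$ occurs, and weights do not decrease. Therefore, $\ph_j>0$ if and only if $j$ is a pivot. For a pivot $p$,
\begin{equation}\label{gap2}
2\ph_p>w_{pj}\ph_j\quad\text{whenever $j\neq p$ is not an earlier pivot.}
\end{equation}
Here $w_{pj}$ may be taken at any seed of the path up to the first mutation at $p$. In particular, the pivots occur in decreasing order of $\ph_p$.

\subsection{The key formula}

Fix a seed $t$ and a monomial $u$ whose path from $t$ is empty or begins with an expanding vertex of the extended matrix. We \emph{sort} $V\cup\{\sigma\}$ as follows. Start with the single \emph{block} $V\cup\{\sigma\}$. For each pivot $p$ in turn, replace the block $W$ containing $p$ by the three blocks
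\[
\{j\in W\mid j\to p\},\qquad\{p\},\qquad\{j\in W\mid p\to j\},
\]
placed from left to right. All arrows here are those at $t$. A total order $<$ refining the final list of blocks is called \emph{adapted}. For $j\in V$, define
\begin{equation}\label{psi}
\psi_j=\sum_{j<l<\sigma}a_{jl}[\ph_l]_++\sum_{\sigma<l<j}a_{lj}[\ph_l]_+ .
\end{equation}
Only the pivots lying between $j$ and $\sigma$ contribute, so $\psi$ does not depend on the choice of adapted order.

\begin{proposition}\label{key}
Suppose that $u$ does not lie in the branch $r(t)$ at $t$.
\begin{itemize}
\item[(1)] If $u$ lies in the branch $k$, then its vector $\ph'$ at $\mu_kt$ satisfies
\[
\ph_k+\ph'_k=\sum_{l\in L}w_{kl}[\ph_l]_+,
\]
where $L$ is the side of $k$ containing the second vertex of the path. For a path of length one, the sum is zero.
\item[(2)] Let $v$ be a tropical point. If the path of $u$ is empty or begins with an expanding vertex of the extended matrix, then $v(u)=\langle v^t,\gamma\rangle$, where $\gamma=\psi-\ph$.
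\end{itemize}
\end{proposition}

\begin{proof}
We prove both parts by induction on the length of the path. For the empty path, $\psi=0$ and (2) is the definition of $v(u)$.

Let the path begin with $k$, let $I$ and $J$ be the sides of $k$ as in Lemma \ref{expand}, and mark the data at $t'=\mu_kt$ by primes. An adapted order at $t$ has the form $(I,k,J)$. Let $k_2$ be the second vertex of the path, if there is one. At $t'$, the arrows inside $I$ and inside $J$ are unchanged, and $k\to I\to J\to k$. So no pivot splits a subset of $I$ or of $J$ unless it belongs to that set. It follows that an adapted order at $t'$ is
\begin{equation}\label{orders}
(k,I,J)\ \text{ if $k_2\in I$},\qquad (I,J,k)\ \text{ if $k_2\in J$},
\end{equation}
with the same orders inside $I$ and $J$.

(1) The case of length one is clear. By symmetry, assume $k_2\in I$. Consider the tropical point equal to $e_k$ at $t'$, whose value on $u$ is $\ph_k$. Its new vertex $\sigma_0$ satisfies $I\to\sigma_0\to J$ and is not joined to $k$. No oriented triangle passes through $\sigma_0$, and $k_2$ separates $k$ from $\sigma_0$. Hence $k_2$ is expanding for this extended matrix, and $(k,I,\sigma_0,J)$ is adapted. Part (2) at $t'$ gives $\ph_k=-\ph'_k+\sum_{l\in I}w_{kl}[\ph_l]_+$.

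(2) By symmetry, assume $\sigma\in J$. By Lemma \ref{expand}, we can apply (2) at $t'$. Put
\[
\Sigma=\sum_{l\in J,\ l<\sigma}w_{kl}[\ph_l]_+=\psi_k .
\]
If $k_2\in I$, then $\psi'_k=\sum_{l\in I}w_{kl}[\ph_l]_+-\Sigma$ by \eqref{orders}. If $k_2\in J$, then $\psi'_k=\sum_{l\in J\cap V}w_{kl}[\ph_l]_+-\Sigma$. In both cases, and also for a path of length one, (1) gives
\[
\gamma'_k=\ph_k-\Sigma=-\gamma_k.
\]
For $j\in J\cap V$, we have $\gamma'_j=\gamma_j$. For $i\in I$, we have $a'_{il}=a_{il}+w_{ik}w_{kl}$ when $l\in J$, and $k$ no longer lies between $i$ and $\sigma$. Hence $\psi'_i=\psi_i-w_{ik}\ph_k+w_{ik}\Sigma$, that is, $\gamma_i=\gamma'_i+w_{ik}\gamma'_k$. Since $v'_k=\sum_{i\in I}w_{ik}v_i-v_k$, we obtain $v(u)=\langle v^{t'},\gamma'\rangle=\langle v^t,\gamma\rangle$.
\end{proof}

\begin{corollary}\label{ascend}
Among the cluster monomials which do not lie in the branch $r(t)$ at $t$, the vector $\ph$ determines the carrier and the exponents. If the path from $t$ to a seed does not begin with $r(t)$, then the $d$-vectors at $t$ of the variables of that seed form a basis of $\bZ^n$.
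\end{corollary}

\begin{proof}
We use Lemma \ref{gap}. If $\ph\le0$, then the path is empty and $d=-m$. Otherwise, the largest entry of $\ph$ gives the first vertex $k$. The path has a second vertex exactly when another entry is positive, and then the largest of the other entries gives that vertex. So Proposition \ref{key}(1) determines $\ph'$, and we conclude by induction.

The monomials of a fixed seed with all $m_j>0$ have a common path. For them, each step $d\mapsto d'$ is one and the same integer linear map of determinant $-1$. Their exponent vectors generate $\bZ^n$, so the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{init}(1)]
Apply Corollary \ref{ascend} to $t=t_0$.
\end{proof}

\section{$f$-vectors in cluster algebras}\label{secf}

Let $F_{j;t}$ and $c_{jk;t}$ be the $F$-polynomials and the entries of the $C$-matrices with respect to $t_0$. By \cite[Proposition 5.1]{FZ07}, they satisfy
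\begin{equation}\label{Frec}
F_kF'_k=\prod_jy_j^{[c_{jk}]_+}\prod_iF_i^{[b_{ik}]_+}+\prod_jy_j^{[-c_{jk}]_+}\prod_iF_i^{[-b_{ik}]_+}.
\end{equation}
We use the sign-coherence of $c$-vectors \cite{GHKK}: each column of a $C$-matrix is non-negative or non-positive. For a polynomial $F$ and $\beta\in\bR^n$, let $F[\beta]$ be the maximum of $\langle\beta,e\rangle$ over the exponents $e$ of $F$. The $F$-polynomial $F_u$ of a cluster monomial $u$ is the product of those of its factors.

\begin{proof}[Proof of Theorem \ref{init}(2) and (3)]
(2) Take $\beta\in\bR^n$ with $\beta_k\ge2\sqrt{s_k}$ for all $k$. Add to each $A_t$ a vertex $*$, never mutated, with $a_{*k}=\sum_j\beta_jc_{jk;t}/\sqrt{s_k}$. By sign-coherence, these matrices are related by mutation. By \eqref{Frec} and sign-coherence, the vectors given by
\[
v^t_*=1,\qquad v^t_j=F_{j;t}[\beta]/\sqrt{s_j}
\]
satisfy \eqref{trop} on $V\cup\{*\}$, and $v(u)=F_u[\beta]$.

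At $t_0$, the vertex $*$ is a source with weights at least $2$, so the matrix on $V\cup\{*\}$ is still ample. The proof of Proposition \ref{key} applies to it without change, with $\ph_*=0$ and the same $\ph_j$ for $j\in V$. We have $v^{t_0}=e_*$. Thus $\sigma$ is a sink, joined to all of $V$ and not to $*$, and every vertex of $V$ is expanding for the extended matrix. There is an adapted order with $*$ first and $\sigma$ last. Therefore,
\[
F_u[\beta]=\gamma_*=\sum_la_{*l}[\ph_l]_+=\sum_l\beta_l[d_l]_+ .
\]
By homogeneity and continuity, this holds for all $\beta\ge0$. Taking $\beta=e_j$ gives $f_j=[d_j]_+$.

(3) Let $u$ be the product of the variables in a cluster. Its $f$-vector is the vector of row sums of the $F$-matrix. If $j$ is a pivot of $u$, then $d_j=f_j>0$ by (2). Otherwise, $d_j=-1$ and $f_j=0$. So the row sums determine the $d$-vector of $u$, and hence the cluster by Corollary \ref{ascend}.
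\end{proof}

\section{Weights in each seed}\label{secw}

We show that the inequalities defining $K$-ampleness survive all mutations, with a loss depending only on $n$. A triple $(i,l,j)$ of distinct vertices is \emph{degenerate} at $t$ if $l=r(t)$ and $l$ separates $i$ from $j$.

\begin{proposition}\label{triangle}
Let $B$ be $K$-ample with $K\ge2^{n+7}$, and put $\ep=2^{n+2}/K$. At every seed, each non-degenerate triple satisfies $w_{ij}\le\ep\,w_{il}w_{lj}$.
\end{proposition}

\begin{proof}
Let $\nu$ be the number of distinct labels on the path from $t_0$ to $t$, and let $r=r(t)$. Put
\[
M=\frac{3\cdot2^\nu}{K}\le\ep,\qquad \xi(i,l,j)=\frac{a_{ij}}{a_{il}a_{lj}},\qquad R(i,l,j)=M-\frac1{w_{il}}-\frac1{w_{lj}}\ge\frac1K .
\]
We prove the following by induction along this path:
\begin{itemize}
\item[(a)] $|\xi(i,l,j)|\le R(i,l,j)$ if $(i,l,j)$ is non-degenerate;
\item[(b)] $|2\xi(i,l,j)-\xi(i,l,r)|\le R(i,l,j)$ if $r$ separates $l$ from $j$, and $i\neq r$.
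\end{itemize}
They hold at $t_0$. Consider a mutation at $k\neq r$, and mark the new data by primes. The numbers $R$ do not decrease. If $k$ separates $l$ from $j$, then (a) shows that $w'_{lj}$ lies between $\frac12w_{lk}w_{kj}$ and $2w_{lk}w_{kj}$.

By \eqref{return}, $k$ separates two vertices of every oriented triangle through $r$. An oriented triangle avoiding $k$ after the mutation lies in a side of $k$, so it existed before and avoided $r$. By induction, an oriented triangle avoiding $r(t)$ consists of vertices which have never been mutated.

Let $(i,l,j)$ be non-degenerate after the mutation. Up to exchanging $i$ and $j$, which changes the sign of $\xi$, there are three cases.

\emph{Case 1: $k$ separates no two of $i,l,j$.} This includes the possibility that $k$ is one of them. The triple was non-degenerate before, and $\xi$ is unchanged. So (a) holds, and (b) requires nothing.

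\emph{Case 2: $k$ separates $l$ from each of $i,j$ which is different from $k$.} If $j=k$, then $|\xi'(i,l,k)|=w_{ik}/(w'_{il}w_{lk})\le2/K^2$. If $k\notin\{i,j\}$, then
\[
|\xi'(i,l,j)|\le\frac{4w_{ij}}{w_{ik}w_{kj}w_{kl}^2}\le\frac{4\ep}{K^2}.
\]
These bounds give both (a) and (b).

\emph{Case 3: $k$ separates $j$ from both $i$ and $l$.} Write $\xi_k=\xi(i,l,k)$ and $\xi_j=\xi(i,l,j)$. The triple $(i,l,k)$ falls under Case 1. Since $a'_{ij}=a_{ij}+w_{kj}a_{ik}$ and $a'_{lj}=a_{lj}+w_{kj}a_{lk}$, we have
\[
\xi'(i,l,j)=\xi_k+\theta(\xi_j-\xi_k),\qquad\theta=a_{lj}/a'_{lj},\qquad|\theta|\le2\ep .
\]
Put $X=\xi_k+2\theta(\xi_j-\xi_k)$ and $R'=R'(i,l,j)$. We show $|X|\le R'$. This is (b), and it implies (a) because $\xi'(i,l,j)=\frac12(X+\xi_k)$ and $R'\ge R(i,l,k)$. Note that $\theta<0$ exactly when $l,k,j$ form an oriented triangle.
\begin{itemize}
\item Suppose that $\theta>0$. Then $(i,l,j)$ was non-degenerate by \eqref{return}, and $X$ is a convex combination of $\xi_k$ and $\xi_j$. We apply (a).
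\item Suppose that $\theta<0$ and $j=r$. Then $r$ separates $l$ from $k$, and $X$ is a convex combination of $\xi_k$ and $2\xi_k-\xi_j$. We apply (a) and (b) to $(i,l,k)$.
\item Suppose that $\theta<0$ and $l=r$. By \eqref{return}, we have $w_{kj}\ge\frac12w_{kl}w_{lj}$, so $|\theta|\le4/w_{lk}^2$. The previous mutation gives $|\xi_j|\le2$. Hence
\[
|X|\le R(i,l,k)+\frac{24}{w_{lk}^2}\le R(i,l,k)+\frac1{w_{lk}}-\frac1{w'_{lj}}\le R'.
\]
\item Suppose that $\theta<0$ and $r\notin\{l,j\}$. Then $k$ is mutated for the first time, so $M'=2M$. We have $|X|\le(1+8\ep)M\le\frac43M\le R'$.
\end{itemize}
This completes the induction, and (a) gives the assertion.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

In this section, $B$ is $K$-ample with $K$ sufficiently large in terms of $n$. We write $o(Y)$ for a quantity of absolute value at most $C(n)Y/K$, where $C(n)$ depends only on $n$.

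The idea is to move from $T$ toward $t_0$ until the path of one of two given monomials turns away. At that seed, the $d$-vector with respect to $T$ gives, for each vertex $j$, either $\ph_j$ or the $j$-th coordinate of a certain vertex $\gamma$ of the Newton polytope. We show that any such mixture determines the monomial.

Until Subsection \ref{final}, we fix a seed $t$ and a vertex $k\neq r=r(t)$.

\subsection{A vertex of the Newton polytope}

Let $\cC(t,k)$ be the cone of all $v\in\bR_{\ge0}^n$ for which $2v_k$ is at least as large as both sums in \eqref{trop}. It is full-dimensional and contains $e_k$. We identify its elements with tropical points. If $t\neq t_0$, let $L$ be the side of $r$ containing $k$.

\begin{lemma}\label{cone}
$(1)$ If $t\neq t_0$, then passing to the parent maps $\cC(t,k)$ into $\cC(\mu_rt,r)$, by the linear formula $v'_r=\sum_{i\in L}w_{ir}v_i-v_r$.

$(2)$ If $u$ does not lie in the branch $k$, then there is a vector $\gamma$ with $v(u)=\langle v,\gamma\rangle$ for all $v\in\cC(t,k)$. It satisfies $\gamma\ge-\ph$.

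$(3)$ If $u$ lies in neither of the branches $k$ and $r$, then $\gamma=\psi-\ph$, where the sorting uses the arrows
\begin{equation}\label{sigma}
j\to\sigma\iff k\to j\qquad(j\neq k).
\end{equation}

$(4)$ If $u$ lies in the branch $r$, then $\gamma_r=-\ph_r$, and $\gamma_j\ge w_{jr}\ph_r-\ph_j$ for $j\in L$.
\end{lemma}

\begin{proof}
Let $0\neq v\in\cC(t,k)$, so that $v_k>0$. For $j\neq k$, Proposition \ref{triangle} gives
\[
\sum_{i\neq j,k}w_{ij}v_i\le\ep w_{kj}\sum_{i\neq k}w_{ik}v_i\le4\ep w_{kj}v_k .
\]
Hence $a_{j\sigma}=(1+o(1))a_{kj}v_k$, and \eqref{sigma} holds. We also have $|a_{k\sigma}|\le2v_k$.

(1) Taking $j=r$, we see that the maximum in \eqref{trop} is attained on $L$. Moreover, $v'_r\ge w_{kr}v_k-v_r\ge v_r$, so $2v'_r$ is at least this maximum.

(3) We show that each $p\neq k,r$ is expanding for the extended matrix. The only pair which may not be joined is $\{k,\sigma\}$, and $p$ separates it. An oriented triangle on $\{\sigma,p,k\}$ is ample at $p$ by the bounds above.

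Now consider an oriented triangle on $\{\sigma,i,j\}$ with $i,j\neq k$. The vertex $i$ separates $j$ from $\sigma$, and $k$ from $\sigma$, so it does not separate $j$ from $k$. Thus $(j,i,k)$ is non-degenerate, and $w_{ji}w_{ik}\ge w_{jk}/\ep$. Therefore, the triangle is ample at $i$, and likewise at $j$. So $p$ is expanding, and Proposition \ref{key}(2) applies. The first pivot separates $k$ from $\sigma$, so the sorting uses only the arrows \eqref{sigma} at $\sigma$. Hence $\psi$ does not depend on $v$.

(2) The existence of $\gamma$ follows from (1) and (3) by induction on the distance from $t$ to $t_0$. By \eqref{supp}, $\gamma$ is a vertex of $P_t(u)$, so $\gamma\ge-\ph$.

(4) Let $\gamma'$ be the vector given by (2) for $\cC(\mu_rt,r)$. Evaluating at $e_r$ gives $\gamma'_r=\ph_r$. By (1), we have $\gamma_r=-\gamma'_r$, and $\gamma_j=\gamma'_j+w_{jr}\gamma'_r$ for $j\in L$. Finally, $\gamma'_j\ge-\ph_j$ by (2).
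\end{proof}

\subsection{Records}

Let $u$ lie in neither of the branches $k$ and $r$, and sort with \eqref{sigma}. Let $W$ be any block occurring in the process. If $\sigma\notin W$, we adjoin a copy of $\sigma$ at the end of $W$ facing $\sigma$, as a sink or a source. This does not affect the further sorting of $W$. Let $\psi^W_j$ be the part of \eqref{psi} with $l\in W$.

For a pivot $p\in W$, let $W_p$ be the block which it splits. We call $p$ a \emph{record} of $W$ if $\sigma\in W_p$. It is a \emph{left} record if $p\to\sigma$, and a \emph{right} record otherwise. A record $p$ \emph{captures} the vertices of $W_p$ which it separates from $\sigma$. Every vertex of $W\cap V$ is a record, is captured by a record, or is a non-pivot with $\psi^W_j=0$.

We will use the following consequence of \eqref{return}:
\begin{itemize}
\item[$(\Diamond)$] After the first pivot $p_1$ of $u$, all vertices of $V\setminus\{r\}$ in the block of $r$ lie on the same side of $r$ as $p_1$.
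\end{itemize}

\begin{lemma}\label{record}
Let $p$ be a record of $W$.
\begin{itemize}
\item[(1)] Let $j\in V$ be a vertex of $W_p\setminus\{p\}$ or an earlier record. Then $w_{jl}\ph_l=o(w_{jp}\ph_p)$ for every pivot $l\in W_p\setminus\{p,j\}$.
\item[(2)] If $p$ captures $j$, then $\psi^W_j=(1+o(1))w_{jp}\ph_p$ and $[\ph_j]_+=o(\psi_j^W)$.
\item[(3)] If $q$ is the next record on the same side of $\sigma$ as $p$, then $\psi^W_p=(1+o(1))w_{pq}\ph_q\le(2+o(1))\ph_p$. If there is no such record, then $\psi^W_p=0$.
\item[(4)] In $(3)$, if some pivot comes after $p$ and before $q$, then $\psi^W_p=o(\ph_p)$.
\end{itemize}
In particular, $\psi^W\ge0$.
\end{lemma}

\begin{proof}
(1) The triple $(j,p,l)$ is non-degenerate. This is clear for $p\neq r$, and follows from $(\Diamond)$ for $p=r$. By Proposition \ref{triangle} and \eqref{gap2}, we have $w_{jl}\ph_l\le\ep w_{jp}w_{pl}\ph_l\le2\ep w_{jp}\ph_p$.

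(2) The pivots of $W$ between $j$ and $\sigma$ lie in $W_p$ and include $p$, which contributes $w_{jp}\ph_p$. We apply (1) and \eqref{gap2}.

(3) The pivots between $p$ and $\sigma$ lie in $W_q$ and include $q$, which contributes $w_{pq}\ph_q$. If $q$ does not exist, there are no such pivots. We again apply (1) and \eqref{gap2}.

(4) Let $z$ be such a pivot, and let $w^+$ denote the weights just after the first mutation at $p$. The triple $(p,z,q)$ is non-degenerate there. By \eqref{gap2},
\[
w_{pq}\ph_q\le w^+_{pq}\ph_q\le\ep w^+_{pz}w^+_{zq}\ph_q\le2\ep w^+_{pz}\ph_z\le4\ep\ph_p.\qedhere
\]
\end{proof}

\subsection{Comparison of two monomials}

We mark the data of a second monomial $\tu$ by tildes. Assume that neither $u$ nor $\tu$ lies in the branch $k$, and that
\begin{equation}\label{mixed}
\text{for each $j\in V$, we have $\ph_j=\tph_j$ or $\gamma_j=\tg_j$.}
\end{equation}

\begin{proposition}\label{same}
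If neither $u$ nor $\tu$ lies in the branch $r$, then $\ph=\tph$.
\end{proposition}

\begin{proof}
Let $W$ be a block occurring in both sortings, on the same side of $\sigma$ in both if $\sigma\notin W$. Suppose that
\begin{equation}\label{mixedW}
\ph_j=\tph_j\quad\text{or}\quad\tph_j=\ph_j-\psi^W_j+\tps^W_j\qquad\text{for each $j\in W\cap V$.}
\end{equation}
We prove $\ph=\tph$ on $W\cap V$ by induction on $|W\cap V|$. The block $V\cup\{\sigma\}$ then gives the assertion, by Lemma \ref{cone}(3). We omit the superscript $W$, and consider only pivots and records in $W$.

Let $z$ be the earliest pivot with $\ph_z=\tph_z$, if there is one. It is the same for $u$ and $\tu$, since pivots occur in decreasing order of their entries. We call a pivot \emph{high} if it comes before $z$; all pivots are high if $z$ does not exist. A high pivot satisfies the second equation in \eqref{mixedW}.

\smallskip
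\emph{Step 1. Assume that $z$, if it is a record for $u$, is also a record for $\tu$. Then every high record $p$ for $u$ is a record for $\tu$, and $\tph_p\ge(1-o(1))\ph_p$.}

By symmetry, let $p$ be a left record. We use induction, starting from the latest high left record. We first show that
\begin{equation}\label{step}
\tps_p\ge\psi_p-o(\ph_p).
\end{equation}
Let $q$ be the next left record for $u$. If $q$ does not exist or comes after $z$, then $\psi_p=o(\ph_p)$ by Lemma \ref{record}(3) and (4), and \eqref{step} holds.

Otherwise, $q$ is high or equals $z$. By induction or by the assumption, $q$ is a left record for $\tu$ and $\tph_q\ge(1-o(1))\ph_q$. Since $p\to q$ and $p\to\sigma$, there are two possibilities for $\tu$: either $p$ is captured by $q$ or by an earlier record, or $p$ is a left record earlier than $q$. In both cases, Lemma \ref{record}(1)--(3) gives
\[
\tps_p\ge(1-o(1))w_{pq}\tph_q\ge(1-o(1))\psi_p .
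\]
Since $\psi_p\le3\ph_p$, this proves \eqref{step}.

By \eqref{mixedW} and \eqref{step}, we have $\tph_p\ge(1-o(1))\ph_p>0$, so $p$ is a pivot for $\tu$. Suppose that it is captured for $\tu$. Then $\tph_p=o(\tps_p)$ by Lemma \ref{record}(2). Hence $\ph_p$ and $\psi_p$ are also $o(\tps_p)$, and \eqref{mixedW} gives $\tph_p=(1+o(1))\tps_p$. This is a contradiction, so $p$ is a record for $\tu$.

\smallskip
\emph{Step 2. The pivot $z$ is a record for $u$ if and only if it is a record for $\tu$.}

Suppose that $z$ is a record for $u$, but is captured by a record $p$ for $\tu$. Then $p$ is high for $\tu$, and Step 1 applies with $u$ and $\tu$ exchanged. So $p$ is a record for $u$, and $\ph_p\ge(1-o(1))\tph_p>\ph_z$ by \eqref{gap2}. Thus $p$ comes before $z$ for $u$, and it separates $z$ from $\sigma$. Then $z$ is not a record for $u$, which is a contradiction.

\smallskip
\emph{Step 3. The induction.}

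If neither monomial has a pivot in $W$, then $\psi=\tps=0$ and we are done. Otherwise, we may assume that $u$ has a first pivot $p$ in $W$. It is a record which is high or equals $z$, so $\tph_p\ge(1-o(1))\ph_p$ by Steps 1 and 2. Then $\tu$ also has a first pivot $\tilde p$ in $W$, and $\ph_{\tilde p}\ge(1-o(1))\tph_{\tilde p}$. If $p\neq\tilde p$, these inequalities contradict $2\ph_p>K\ph_{\tilde p}$ and $2\tph_{\tilde p}>K\tph_p$. Hence $p=\tilde p$.

Both sortings therefore split $W$ into $\{p\}$, a block $W_1$ containing $\sigma$, and a captured block $W_2$. Condition \eqref{mixedW} holds for $W_1$, so $\ph=\tph$ on $W_1\cap V$ by induction. Consequently, $W_1$ is sorted in the same way for both monomials. This gives $\psi_p=\tps_p$, and thus $\ph_p=\tph_p$. For $j\in W_2$, the contributions of $W_1\cup\{p\}$ to $\psi_j$ and to $\tps_j$ now agree. So \eqref{mixedW} holds for $W_2$, and we apply induction once more.
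\end{proof}

\begin{proposition}\label{different}
If $\tu$ lies in the branch $r$, then so does $u$.
\end{proposition}

\begin{proof}
Suppose not. By Lemmas \ref{gap} and \ref{cone}, we have $\tph_r>0$ and $\tg_r=-\tph_r$, and
\begin{equation}\label{small}
\tph_j<\tph_r,\qquad\tg_j>-\tph_r\qquad(j\neq r).
\end{equation}
Since $\ph_r\ge-\gamma_r$, either alternative in \eqref{mixed} gives $\ph_r\ge\tph_r$. So $r$ is a pivot of $u$, and it is not the first one.

Take $W=V\cup\{\sigma\}$. By symmetry, assume that the first pivot $p_1$ is a left record. Let $p$ be the last left record before $r$. By \eqref{gap2}, we have $\ph_p>K\tph_r/2$. Hence $\ph_p\neq\tph_p$ by \eqref{small}, and therefore $\gamma_p=\tg_p$.

If $r$ is not a left record, then $\psi_p=o(\ph_p)$ by Lemma \ref{record}(3) and (4). Then $\gamma_p=-(1-o(1))\ph_p<-\tph_r$, contrary to \eqref{small}.

If $r$ is a left record, then $p_1\to r$, $p\to r$ and $r\to\sigma$. The last arrow means $k\to r$, so $p\in L$. By $(\Diamond)$, no vertex lies between $r$ and $\sigma$. Thus $\gamma_r=-\ph_r$, and \eqref{mixed} gives $\ph_r=\tph_r$. Now Lemma \ref{record}(3), \eqref{gap2} and Lemma \ref{cone}(4) yield
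\[
\gamma_p=\psi_p-\ph_p\le\bigl(\tfrac12+o(1)\bigr)w_{pr}\tph_r<(w_{pr}-1)\tph_r\le\tg_p ,
\]
which is again a contradiction.
\end{proof}

\subsection{Arbitrary initial seeds}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ and $\tu$ have the same $d$-vector with respect to $T$. Move from $T$ toward $t_0$, and stop at the first seed $t$ at which $u$ or $\tu$ does not lie in the branch $r(t)$. If $t=T$, then Lemma \ref{gap} shows that neither lies in this branch, and $u=\tu$ by Corollary \ref{ascend}.

Suppose that $t\neq T$. Let $k$ be the label of the last edge on the way from $T$ to $t$, and let $U\subseteq V$ be the set of all labels on the way. Neither monomial lies in the branch $k$ at $t$. For $j\notin U$, the $j$-th entries of the $d$-vectors at $T$ and at $t$ agree, so $\ph_j=\tph_j$.

For $i\in U$, let $v^{(i)}$ be the value at $t$ of the tropical point equal to $-e_i$ at $T$. We claim that these vectors lie in $\cC(t,k)$, are supported on $U$, and form a $U\times U$ matrix of determinant $\pm1$. We check this step by step along the way. By Lemma \ref{cone}(1), a step with label $l$ acts by one and the same linear map on the vectors whose labels have already occurred, and keeps them in the required cone. If $l$ has occurred before, this map has determinant $-1$. If $l$ is new, we gain the vector $e_l$, and the matrix is enlarged in block triangular form with a new diagonal entry $1$. This proves the claim.

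By Lemma \ref{cone}(2), the $i$-th entry of the rescaled $d$-vector of $u$ at $T$ is
\begin{equation}\label{data}
\langle v^{(i)},\gamma\rangle=\sum_{j\in U}v^{(i)}_j\gamma_j\qquad(i\in U),
\end{equation}
and similarly for $\tu$. Hence $\gamma_j=\tg_j$ for $j\in U$, so \eqref{mixed} holds. By Proposition \ref{different} and the choice of $t$, neither monomial lies in the branch $r(t)$. Proposition \ref{same} gives $\ph=\tph$, and $u=\tu$ by Corollary \ref{ascend}.

For the last assertion, consider the monomials of a fixed seed with all $m_j>0$. They share the seed $t$ at which their path from $T$ ends or stops approaching $t_0$, and they share their path from $t$. If $t=T$, we apply Corollary \ref{ascend}. Otherwise, they also share $k$, $U$ and the sorting, and their $d$-vectors at $T$ are obtained by three linear maps:
\begin{itemize}
\item the map $m\mapsto\ph$ of Corollary \ref{ascend};
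\item the map replacing $\ph_j$ by $\gamma_j$ for $j\in U$, which by \eqref{psi} is triangular with diagonal entries $\pm1$;
\item the map \eqref{data}.
\end{itemize}
When the rescaling by $\sqrt{s_j}$ is undone, each of them is an integer matrix of determinant $\pm1$. So the $d$-vectors of the cluster form a basis of $\bZ^n$.
\end{proof}

\section{Examples}\label{secex}

Let $Q_w$ be the quiver with $w\ge2$ arrows in each of the directions
\[
1\to3,\quad3\to4,\quad4\to1,\quad1\to2,\quad3\to2,\quad4\to2 .
\]
It has an oriented triangle and a sink, and it is $w$-ample.

\begin{example}\label{ex1}
For $Q_2$, we recover the cluster with the $F$-matrix
\[
\begin{pmatrix}1&42&2&4\\0&1&0&0\\0&20&1&2\\0&10&0&1\end{pmatrix}.
\]
The row sums give the $d$-vector $(49,1,23,11)$ of the product of its variables. We follow the proof of Corollary \ref{ascend}.

The two largest entries are at $1$ and $3$. The side of $1$ containing $3$ is $\{2,3\}$, so we mutate at $1$ and replace $49$ by $2\cdot1+2\cdot23-49=-1$. The next vertex is $3$. Its side containing $4$ is now $\{4\}$, with weight $2$, so we replace $23$ by $2\cdot11-23=-1$. At the vertex $4$, the weight $w_{42}$ has become $10$, and we replace $11$ by $10\cdot1-11=-1$. A final mutation at $2$ gives $(-1,-1,-1,-1)$. The cluster is therefore obtained by mutating at $1,3,4,2$ in this order.
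\end{example}

\begin{example}\label{ex2}
In $Q_w$, let $x$ be the last variable created by mutating at $1$ and then $3$. Let $u$ be the last variable created by mutating at $2$ and then $4$. Their $d$-vectors at $t_0$ are $(w,0,1,0)$ and $(0,w,0,1)$. These are also the values at $t_0$ of the tropical points which compute the exponents of $x$ and of $u$ in denominators.

For the first tropical point, the path of $u$ gives the adapted order $3<4<1<2<\sigma$, with $\gamma_1=w^2$ and $\gamma_3=w^2+w$. For the second, the path of $x$ gives $\sigma<4<1<3<2$, with $\gamma_2=w^2+w$ and $\gamma_4=0$. By Proposition \ref{key}(2), the exponent of $x$ in the denominator of $u$ is $w^3+w^2+w$, while the exponent of $u$ in the denominator of $x$ is $w^3+w^2$.

So the duality of $d$-vectors in \cite{RS} fails. Since $F$-matrices are self-dual \cite{FuG}, Theorem \ref{init}(2) also fails for one of these two seeds. Nevertheless, for $w\ge K(4)$, Theorem \ref{main} shows that the denominator conjecture holds for both of them, and for every other seed.
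\end{example}

\end{document}
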